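\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm}

\let\ge\geqslant
\let\le\leqslant
\newcommand{\Z}{\mathbb Z}
\newcommand{\Alt}{\mathrm{Alt}_\infty}
\newcommand{\Gal}{\mathrm{Gal}}
\newtheorem*{lemma0}{Lemma 0}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}

\title{Uniform growth does not pass from groups to group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the group algebra of a group of uniform exponential growth
can have non-uniform exponential growth. For a nontrivial finite group $F$
and a field $K$, the algebra $K[F\wr\Z]$ has uniform exponential growth if
and only if $K$ has characteristic $p>0$ and $F$ has a quotient of
order~$p$. There is also a finitely presented group of uniform exponential
growth whose group algebra has non-uniform growth over every field.
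\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Throughout the paper, algebras are associative and unital;
$K[G]$ is the group algebra of a group $G$ over a field $K$;
$F\wr\Z$ is the restricted wreath product;
$C_n$ is the cyclic group of order $n$;
$\Alt$ is the group of even finitary permutations of a countably infinite
set. A \emph{frame} of an algebra $A$ is a finite-dimensional subspace $V$
that contains $1$ and generates $A$; the span of the products of $n$
elements of $V$ is denoted by $V^n$. For a finitely generated algebra $A$
and a finitely generated group $G$, put
$$
\omega(A,V)=\lim_{n\to\infty}(\dim V^n)^{1/n},\qquad
\omega(A)=\inf_V\omega(A,V),\qquad
\omega(G)=\inf_S\lim_{n\to\infty}|S^n|^{1/n},
$$
where $V$ runs over the frames and $S$ runs over the finite symmetric
generating sets containing $1$. The growth of $A$ is \emph{exponential} if
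$\omega(A,V)>1$ for one frame, and hence for all frames. It is
\emph{uniform exponential} if $\omega(A)>1$. The same terms are used for
groups.

\smallskip

J.~S.~Wilson \cite{Wilson}, answering a question of Gromov, constructed
groups whose growth is exponential but not uniform; see \cite{Harpe} for
the history of the question and \cite{SS} for recent examples. In many
classes of groups this cannot happen. For instance, D.~V.~Osin \cite{Osin}
proved that a finitely generated elementary amenable group of exponential
growth has uniform exponential growth.

Every set $S$ as above spans a frame of $K[G]$, so
$$
\omega(K[G])\le\omega(G).
$$
Thus uniform exponential growth passes from the group algebra to the
group. L.~Bartholdi and R.~I.~Grigorchuk \cite{BG} used a graded quotient
of the group algebra in this way to obtain torsion groups of uniform
exponential growth.

The converse problem is whether uniform exponential growth passes from $G$
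to $K[G]$. C.~Briggs \cite{Briggs1} gave a sufficient condition for this
when $G$ is an extension of a free abelian group by $\Z$; see also
\cite{Briggs2} for twisted polynomial algebras. To our knowledge, the
general problem has remained open. The following theorem solves it in the
negative.

\begin{theorem}
Let $F$ be a nontrivial finite group and let $K$ be a field. If $K$ has
characteristic $p>0$ and $F$ has a quotient of order $p$, then
$\omega(K[F\wr\Z])\ge2^{1/5}$. In all other cases,
$\omega(K[F\wr\Z])=1$.
\end{theorem}

All these groups have uniform exponential growth by Osin's theorem. So the
lamplighter group $C_2\wr\Z$, which is metabelian and linear, is a
counterexample over every field of characteristic other than $2$, and
$A_5\wr\Z$ is a counterexample over all fields. We see also that uniformity
of the growth of $K[G]$ can depend on~$K$.

The phenomenon is not confined to amenable or infinitely presented groups.

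\begin{theorem}
If a finitely generated group $G$ is the normal closure of a subgroup
isomorphic to $\Alt$, then $\omega(K[G])=1$ for every field $K$.
\end{theorem}

\begin{corollary}
There is a finitely presented group $G$ containing a nonabelian free
subgroup such that $\omega(G)\ge2^{1/4}$ and $\omega(K[G])=1$ for every
field $K$.
\end{corollary}

In both theorems, the frames of slow growth consist of $1$, a group element
$t$, its inverse, and some zero divisors. The latter are chosen so that
every nonzero product can be written with almost all factors equal to
$t^{\pm1}$. In Theorem~1, this is possible because two occurrences of a
nonperiodic word cannot be close to each other. We use this fact through
the marker construction of W.~Krieger \cite{Krieger}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Auxiliary lemmata}

A finite word or a two-sided sequence $w$ has \emph{period} $d\ge1$ if
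$w_i=w_{i+d}$ whenever both letters are defined. We need two classical
facts. The first is immediate from the definition, and the second is a weak
form of the theorem of Fine and Wilf \cite{FW}.

\begin{lemma0}
If two occurrences of a word in a sequence begin at distance $d\ge1$, then
this word has period $d$.
\newline
If two two-sided sequences have periods not exceeding $N$ and agree at $2N$
consecutive positions, then they are equal.
\end{lemma0}

A word in $t$, $t^{-1}$, and some other letters is called \emph{reduced} if
it has no subwords $tt^{-1}$ and $t^{-1}t$.

\begin{lemma}
Let a frame $V$ of an algebra $A$ be spanned by $1$, $t$, $t^{-1}$, and
finite nonempty families $Z_1,\dots,Z_m$. Suppose that there are constants
$\alpha_1,\dots,\alpha_m,c\ge0$ such that, for all $n$, each nonzero product
of at most $n$ of these generators is the value of a reduced word of length
at most $n$ with at most $\alpha_in+c$ letters from $Z_i$ for each~$i$.
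Then
$$
\omega(A,V)\le(1+2m\varepsilon)\prod_{i=1}^m
\left(|Z_i|/\varepsilon\right)^{\alpha_i}
\qquad\hbox{for every }\varepsilon\in(0,1).
$$
\end{lemma}

\noindent
\textbf{Proof.}
Give weight $1$ to the letters $t^{\pm1}$ and weight $\varepsilon/|Z_i|$ to
each letter from $Z_i$. The weight of a word is the product of the weights
of its letters. Every reduced word can be written as follows: choose a
sign, and then, at each step, either write $t^{\pm1}$ with the current
sign, or write a letter from some $Z_i$ and choose the sign anew. Hence the
reduced words of length at most $n$ have total weight at most
$2(n+1)(1+2m\varepsilon)^n$. On the other hand, $V^n$ is spanned by such
words of weight at least $\prod_i(\varepsilon/|Z_i|)^{\alpha_in+c}$. It
remains to divide and to take the $n$th root.

\begin{lemma}
Let $k$ be a prime field and let $F$ be a finite group. If $k$ has
characteristic $p>0$, suppose that $F$ has no quotient of order $p$. Then
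there are a finite Galois extension $k'/k$ and nonzero pairwise orthogonal
idempotents $e_1,\dots,e_r$ of $R=k'[F]$ with sum $1$ such that

1) the group $\Gal(k'/k)$ permutes $e_1,\dots,e_r$;

2) the algebra $R$ is generated by $e_1,\dots,e_r$ and the spaces $e_iRe_j$
with $i\ne j$.
\end{lemma}

\noindent
\textbf{Proof.}
The field $k$ is perfect. By Wedderburn's principal theorem, $k[F]$ is the
direct sum of its radical and a semisimple subalgebra $S$. In each simple
component $M_m(\Delta)$ of $S$, take the diagonal matrices with entries in
a fixed maximal subfield of the division algebra $\Delta$. Let $E\subseteq S$
be the product of these subalgebras, and let $k'/k$ be a finite Galois
extension into which all the chosen subfields embed. Then
$E\otimes k'\cong(k')^r$ for some $r$. Let $e_1,\dots,e_r$ be the primitive
idempotents of $E\otimes k'$. They satisfy 1). Since a maximal subfield
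splits a division algebra, $S\otimes k'$ is a product of matrix algebras
over $k'$, with the $e_i$ as diagonal matrix units.

Fix $i$ and consider $B=R/R(1-e_i)R$. By the above, $B$ is either zero or a
local algebra with residue field $k'$. In the latter case, let
$\mathfrak m$ be its radical and let $\chi(g)\in k'$ be the residue of
$g\in F$. The map $g\mapsto\chi(g)^{-1}g-1$ is a homomorphism from $F$ to
the additive group of the vector space $\mathfrak m/\mathfrak m^2$. By the
assumption on $F$, this homomorphism is trivial. Hence the image of $F$ in
$B/\mathfrak m^2$ consists of scalars. So $\mathfrak m=\mathfrak m^2$, that
is, $\mathfrak m=0$.

In both cases, $B$ is spanned by the image of $e_i$. Therefore,
$$
e_iRe_i=k'e_i+\sum_{j\ne i}e_iRe_j\cdot e_jRe_i,
$$
which gives 2).

\begin{lemma}
If $F$, $k$, and $k'$ are as in Lemma 2, then the algebra $k'[F\wr\Z]$ has
$\Gal(k'/k)$-invariant frames $V$ with $\omega(k'[F\wr\Z],V)$ arbitrarily
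close to $1$.
\end{lemma}

This is the main step. We postpone its proof to Section 4 and first deduce
the results stated in the introduction.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the theorems}

\noindent
\textbf{Proof of Theorem 1.}
Let $k$ be the prime subfield of $K$. Suppose first that $F$ and $k$
satisfy the assumption of Lemma 2. By Galois descent, a frame provided by
Lemma 3 has the form $V_0\otimes_kk'$, where $V_0\subset k[F\wr\Z]$.
Extension of scalars changes neither the dimensions of the powers of a
subspace nor the property of being a frame. So $V_0\otimes_kK$ is a frame
of $K[F\wr\Z]$ with the same growth, and $\omega(K[F\wr\Z])=1$.

Now let $K$ have characteristic $p$ and let $F$ map onto $C_p$. Since
$\omega$ does not increase on passing to a quotient, it suffices to
consider $A=K[C_p\wr\Z]$. Let $t$ generate $\Z$, let $g$ generate $C_p$, and
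put $x_i=t^i(g-1)t^{-i}$. The elements $x_i$ commute, $x_i^p=0$, and
$tx_i=x_{i+1}t$. A basis of $A$ consists of the monomials $\mu t^j$, where
$\mu$ is a monomial in the $x_i$ with all exponents less than $p$.

Order all formal monomials $\mu t^j$, with no restriction on the exponents,
as follows. The larger monomial is the one with the smaller degree of
$\mu$; for equal degrees, the one with the larger $j$; for equal $j$ too,
the one whose sequence of exponents is lexicographically larger. This order
is preserved by left and right multiplication. Hence the leading monomial
of a product in $A$ is the product of the leading monomials, provided that
the latter product is nonzero in $A$.

Let $V$ be a frame of $A$ and let $I$ be the ideal generated by the $x_i$.
The image of $V$ generates $A/I=K[t^{\pm1}]$, so some $u\in V$ has leading
monomial $t^a$ with $a>0$. The algebra $A/I$ is commutative, but $A/I^2$ is
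not. Hence there are $v,v'\in V$ such that $w=vv'-v'v$ lies in
$I\setminus I^2$. The leading monomial of $w$ has the form $x_mt^b$.

Put $s=0$ if $b+a<0$, and $s=2$ otherwise. Then $b+sa$ and $b+(s+1)a$ are
different nonzero numbers of the same sign. A product of $n$ factors, each
equal to $wu^s$ or $wu^{s+1}$, lies in $V^{5n}$ and has leading monomial
$$
x_m\,x_{m+d_1}\cdots x_{m+d_1+\dots+d_{n-1}}\,t^{d_1+\dots+d_n},
\qquad d_i\in\{b+sa,\ b+(s+1)a\}.
$$
Indeed, the subscripts are strictly monotone, so this monomial is nonzero.
For the same reason, it determines $d_1,\dots,d_n$. Thus
$\dim V^{5n}\ge2^n$.

\medskip
\noindent
\textbf{Proof of Theorem 2.}
Fix a finite symmetric generating set $S$ of $G$. The $3$-cycles generate
$\Alt$ and are conjugate in it. So there is a number $C$ such that every
element of $S$ is a product of at most $C$ conjugates of any given
$3$-cycle. If $u\in\Alt$ sends a point $\alpha$ to $\beta\ne\alpha$ and
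fixes two different points $\gamma$ and $\delta$, then
$ugu^{-1}g^{-1}=(\alpha\,\beta\,\gamma)$ for $g=(\alpha\,\gamma\,\delta)$.
Therefore, for \emph{every} nontrivial $u\in\Alt$, each element of $S$ is a
product of at most $2C$ conjugates of $u^{\pm1}$.

Take a prime $p$ different from the characteristic of $K$ and a large power
$q$ of $p$. Like any finite group, $\mathbb F_q\rtimes\mathbb F_q^*$ embeds
into $\Alt$. Let $U\subset G$ be the image of the additive group
$\mathbb F_q$, and let $t\in G$ be the image of a generator of
$\mathbb F_q^*$. The group $U$ has $N=\frac{q-1}{p-1}$ subgroups of index
$p$, and $t$ permutes them cyclically. Denote them by $H_i=t^iH_0t^{-i}$,
where $i\in\Z/N\Z$, and put
$$
f=\frac1{|U|}\sum_{u\in U}u,\qquad
e_i=\frac1{|H_i|}\sum_{u\in H_i}u-f.
$$
These are orthogonal idempotents with sum $1$, because the kernel of a
nontrivial character of $U$ over the algebraic closure of $K$ is exactly
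one of the $H_i$. Moreover, $te_it^{-1}=e_{i+1}$, \ $tf=ft$, and
$u-1=(1-f)(u-1)$ for $u\in U$.

By the first paragraph and the identity $gg'-1=(g-1)g'+(g'-1)$, each
$s\in S$ can be written as
$$
s=1+\sum_{l=1}^{2C}a_{s,l}(1-f)b_{s,l},
\qquad a_{s,l},\,b_{s,l}\in K[G].
\eqno(*)
$$
Let $T$ consist of $1$, the elements of $S$, and all $a_{s,l}$ and
$b_{s,l}$. The cardinality of $T$ is bounded independently of $q$. Put
$h=\lfloor N/2\rfloor$, and let $Z$ be the family of the elements
$$
e_0\,t^{-i}at^j\,e_h,\qquad e_0\,t^{-i}a\,f,\qquad f\,at^j\,e_h,
\qquad\hbox{where }a\in T\hbox{ and }0\le i,j<N.
$$

The subalgebra generated by $t^{\pm1}$ and $Z$ contains $e_iae_j$, $e_iaf$,
and $fae_j$ for all $a\in T$ and all $i,j$. In particular, it contains the
$e_i$ and $f$. By $(*)$, it also contains
$fsf=f+\sum_{l,i}(fa_{s,l}e_i)(e_ib_{s,l}f)$ for $s\in S$. So it contains
$S$, and the span $V$ of $1$, $t^{\pm1}$, and $Z$ is a frame.

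Suppose that $zt^jz'\ne0$, where $z,z'\in Z$ and $|j|<h$. Since
$$
e_ht^je_0=e_ht^jf=ft^je_0=0,
$$
the letter $z$ is of the second form and $z'$ is of the third form. Hence,
in a nonzero word, at least one of any two successive gaps between letters
from $Z$ has length at least $h$. So a nonzero word of length at most $n$
contains at most $2n/h+2$ letters from $Z$. By Lemma~1,
$$
\omega(K[G],V)\le(1+2\varepsilon)\left(3|T|N^2/\varepsilon\right)^{2/h}.
$$
Letting $q\to\infty$ and then $\varepsilon\to0$, we obtain
$\omega(K[G])=1$.

\medskip
\noindent
\textbf{Proof of the corollary.}
Let $\Gamma$ be Thompson's group of all homeomorphisms of the set of
infinite binary sequences given by finite tables of prefix replacements. It
is finitely presented and simple \cite{CFP}. It contains $\Alt$, which acts
by permuting the prefixes $0,10,110,\dots$. Let $G=\Gamma*_{C_2}\Gamma$ be
the free product amalgamated along a subgroup of order two. This group is
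finitely presented and contains a nonabelian free subgroup. By simplicity,
the normal closure of $\Alt$ taken in the first factor contains this
factor, hence meets the second factor nontrivially, and hence equals $G$.
So Theorem~2 applies. On the other hand, M.~Bucher and P.~de la Harpe
\cite{BH} proved that $\omega(H*_DH')\ge2^{1/4}$ for finitely generated
groups $H$ and $H'$ with $(|H:D|-1)(|H':D|-1)\ge2$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Lemma 3}

Let $R$ and $e_1,\dots,e_r$ be as in Lemma 2, let $A=k'[F\wr\Z]$, and let
$t$ generate $\Z$. We identify $R$ with the group algebra of the zeroth
copy of $F$ and write $a^{(i)}=t^iat^{-i}$ for $a\in A$. The subalgebras
$R^{(i)}$ commute with each other and generate their tensor product.

A \emph{configuration} is a sequence $\xi\in\{1,\dots,r\}^\Z$. To a word
$w$ indexed by a finite interval $I\subset\Z$, we assign the idempotent
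$[w]=\prod_{i\in I}e_{w_i}^{(i)}$. A set $U$ of configurations is
\emph{local} if membership in $U$ depends only on the restriction to some
finite interval $I$. In this case, $[U]$ denotes the sum of $[w]$ over the
restrictions $w$ of the elements of $U$ to $I$. This does not depend on the
choice of $I$, and
$$
[U\cap U']=[U][U'],\qquad [U\cup U']=[U]+[U']-[U][U'].
$$
Let $\theta$ be the shift, $(\theta\xi)_i=\xi_{i+1}$. Then $[U]^{(i)}$ is the
idempotent of the set $\{\xi:\theta^i\xi\in U\}$.

Fix an integer $N\ge5\,r!$ and put
$$
L=N^2,\qquad \delta=\frac1{5\,r!}.
$$
Let $\Pi$ be the set of configurations having a period at most $N$; clearly,
$|\Pi|\le Nr^N$. For $\pi\in\Pi$, let $P_\pi$ be the set of configurations
that agree with $\pi$ on $[-10L,10L]$. We call a position $i$ of a
configuration $\xi$

\smallskip
\emph{irregular} if the word $\xi_{i-N}\dots\xi_{i+N}$ has no period
$d\le N$;

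\emph{periodic} if $\theta^i\xi\in P_\pi$ for some $\pi\in\Pi$;

a \emph{defect} if, for some $\pi\in\Pi$, the configurations $\theta^i\xi$
and $\pi$ differ at $0$ and agree at all other positions of $[-10L,10L]$.
\smallskip

\noindent
By the second assertion of Lemma 0, if an interval $[a,b]$ contains no
irregular positions, then $\xi$ agrees on $[a-N,b+N]$ with a single element
of $\Pi$.

\begin{lemma}
In every configuration,

1) a position that is not periodic lies within $10L$ of an irregular one;

2) a periodic position is at distance greater than $9L$ from each irregular
one;

3) a defect lies within $N$ of an irregular position;

4) the distance between two defects is either at most $2N$ or greater than
$8L$.
\end{lemma}

\noindent
\textbf{Proof.}
Assertion 1) follows from the remark preceding the lemma, and 2) follows
from the definitions. Let $0$ be a defect of $\xi$, and let $\pi$ be the
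corresponding element of $\Pi$. If $[0,N]$ contains no irregular positions,
then $\xi$ agrees with some $\pi'\in\Pi$ on $[-N,2N]$. Then $\pi'$ and $\pi$
agree on $[1,2N]$ and differ at $0$, contrary to Lemma 0. This proves 3).
Finally, no position $i$ with $N<|i|\le9L$ is irregular, so 3) shows that no
position $j$ with $2N<|j|\le8L$ is a defect.

\medskip
The next lemma is a symmetrized form of Krieger's marker lemma
\cite{Krieger}.

\begin{lemma}
There is a local set $M$, invariant under all permutations of the alphabet
$\{1,\dots,r\}$, with the following property. Call $i$ a \emph{marker} of
$\xi$ if $\theta^i\xi\in M$. Then, in every configuration, all markers are
irregular, each irregular position lies within $N$ of a marker, and any $N$
consecutive positions contain at most $r!$ markers.
\end{lemma}

\noindent
\textbf{Proof.}
List the words of length $2N+1$ having no period $d\le N$. At the $j$th
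step, mark the centres of those occurrences of the $j$th word whose
distance from each position marked at an earlier step is greater than $N$.
By the first assertion of Lemma 0, positions marked at the same step are
also more than $N$ apart. After the last step, each irregular position is
within $N$ of a marked one. There are finitely many steps, so the set of
configurations in which $0$ is marked is local. Let $M$ be the union of the
images of this set under the $r!$ permutations of the alphabet. These
permutations preserve irregularity, so $M$ is as required.

\medskip
Call a position \emph{quiet} if its distance from each marker is at least
$\delta N$ and its distance from each periodic position and each defect is
greater than $L$. The set $Q$ of configurations in which $0$ is quiet is
local and invariant under the permutations of the alphabet.

\begin{lemma}
Each irregular position lies within $3L$ of a quiet position.
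\end{lemma}

\noindent
\textbf{Proof.}
Let $0$ be irregular, and consider the interval $[2L,2L+N-1]$ and its
reflection in $0$. If each of them had a defect within distance $L$, then
the distance between these two defects would lie in $[2L,8L]$, which is
impossible by Lemma~4. So one of the two intervals is farther than $L$ from
all defects. By the same lemma, it is farther than $L$ from all periodic
positions. This interval contains at most $r!$ markers, so it contains at
least $\frac{N-r!}{r!+1}\ge2\delta N$ consecutive positions none of which
is a marker. A middle one of these positions is quiet.

\medskip
We can now define the frame. Choose a basis in each of the spaces
$e_iRe_j$. Let $\mathcal B$ be the union of these bases, and let
$\mathcal B'$ be the union of those with $i\ne j$. The family $Y$ consists
of the letters of three types,
$$
y=[P_\pi],\qquad c=[P_\pi]\,b\,t^j\,[Q],\qquad d=b\,[P_\pi]
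\qquad(\pi\in\Pi,\ b\in\mathcal B',\ |j|\le24L),
$$
and the family $Z$ consists of the letters of the fourth type,
$$
z=[M]\,b^{(l)}\,t^j\,[Q]
\qquad(b\in\mathcal B,\ |l|,|j|\le24L).
$$
Let $V$ be the span of $1$, $t^{\pm1}$, $Y$, and $Z$.

\begin{lemma}
The space $V$ is a $\Gal(k'/k)$-invariant frame of $A$.
\end{lemma}

\noindent
\textbf{Proof.}
The Galois group permutes the $e_i$. Hence it fixes $[M]$ and $[Q]$, permutes
the $[P_\pi]$, and preserves the spans of $\mathcal B$ and $\mathcal B'$. So
it preserves $V$.

Let $A'$ be the subalgebra generated by $V$. First, we show that $A'$
contains all idempotents $[U]$. Since $e_i$ is a linear combination of
elements of $\mathcal B$, the subalgebra $A'$ contains the idempotents
$[M]e_i^{(l)}[Q]^{(j)}$ for $|l|,|j|\le24L$. By Lemma 6, every marker is
within $3L$ of a quiet position. Taking the union of the corresponding
local sets over $j$, we obtain $[M]e_i^{(l)}\in A'$. Conjugation by a power
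of $t$ gives $[M]^{(l)}e_i\in A'$ for $|l|\le24L$.

By Lemmata 4 and 5, every configuration either lies in some $P_\pi$ or has a
marker in $[-11L,11L]$. Therefore, the set $\{\xi:\xi_0=i\}$ is a finite
union of local sets whose idempotents belong to $A'$. Thus $e_i\in A'$, and
so $[U]\in A'$ for every local set~$U$.

By Lemma 2, it remains to show that $A'$ contains each $b\in\mathcal B'$. Let
$b\in e_iRe_{i'}$. Take a finite interval $I\supseteq[-10L,10L]$ so large
that the restriction of a configuration to $I$ determines which positions
of $[-13L,13L]$ are markers and which are quiet. We have
$$
b=\sum_w\,[w]\,b\,[w'],
$$
where $w$ runs over the words indexed by $I$ with $w_0=i$, and $w'$ is
obtained from $w$ by replacing this letter by $i'$. We check that each
summand belongs to $A'$.

If $w'$ agrees with some $\pi\in\Pi$ on $[-10L,10L]$, then the summand is
$[w]\,d\,[w']$, where $d=b[P_\pi]$. Otherwise, by Lemmata 4 and 6, the word
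$w'$ determines a quiet position $j$ with $|j|\le13L$. If, in this case,
$w$ agrees with some $\pi\in\Pi$ on $[-10L,10L]$, then the summand is
$[w]\,c\,t^{-j}[w']$, where $c=[P_\pi]bt^j[Q]$. In the remaining case, $w$
determines a marker $l$ with $|l|\le11L$, and the summand is
$$
[w]\,[M]^{(l)}\,b\,[Q]^{(j)}\,[w']=[w]\,t^l\,z\,t^{-j}\,[w'],
\qquad\hbox{where }z=[M]\,b^{(-l)}\,t^{j-l}\,[Q]\in Z.
$$

\begin{lemma}
Suppose that $g\,t^j\,g'\ne0$, where $g$ and $g'$ are letters from $Y$ or $Z$.

1) If $g'$ is of type $z$, then $|j|\ge\delta N$.

2) If $g'$ is from $Y$ and $|j|\le L$, then $g$ is of type $y$ or $d$, and
$g'$ is of type $y$ or $c$.
\end{lemma}

\noindent
\textbf{Proof.}
Let $P$ and $D$ be the sets of configurations in which $0$ is a periodic
position and a defect, respectively. We have $g=g[U]$ and $g'=[U']g'$, where
the sets $U$ and $U'$ depend on the types as follows:
$$
\begin{array}{c|cccc}
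\hbox{type}&y&c&d&z\\ \hline
U&P&Q&P&Q\\
U'&P&P&D&M
\end{array}
$$
Only the equality $d=[D]d$ needs a comment. Let $d=b[P_\pi]\ne0$, where
$b\in e_iRe_{i'}$ and $i\ne i'$. Then $\pi_0=i'$ and $d=[w]d$, where $w$ is the
restriction of $\pi$ to $[-10L,10L]$ with the central letter replaced
by~$i$.

Since $[U]\,t^j\,[U']\ne0$, there is a configuration $\xi\in U$ with
$\theta^j\xi\in U'$. If $U=Q$, then the definition of a quiet position gives
$|j|\ge\delta N$ for $U'=M$, and $|j|>L$ for $U'=P$ or $D$. If $U=P$ and
$U'=M$ or $D$, then $|j|>9L-N>L$ by Lemma~4. Both assertions follow.

\medskip
\noindent
\textbf{Proof of Lemma 3.}
Consider a nonzero product of at most $n$ generators, and represent it by a
shortest word in $t^{\pm1}$ and the letters from $Y$ and $Z$. This word is
reduced. By the first assertion of Lemma 8, it contains at most
$\frac n{\delta N}+1$ letters from $Z$.

We claim that a subword of length at most $L$ contains at most four letters
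from $Y$. By the second assertion of Lemma 8, no letter from $Z$ stands
between two of these letters, and all of them, except possibly the first
and the last, are of type $y$. So, if there are five or more, the word has a
subword of the form
$$
y_1\,t^j\,y_2\,t^{j'}\,y_3=y_1\,y_2^{(j)}\,y_3^{(j+j')}\,t^{j+j'},
\qquad |j|+|j'|\le L,
$$
where $y_1,y_2,y_3$ are of type $y$. The three commuting idempotents on the
right prescribe the letters of a configuration on three intervals of radius
$10L$ centred at $0$, $j$, and $j+j'$. These prescriptions are compatible,
because the product is nonzero. One of the three intervals is covered by
the other two. Hence the corresponding letter can be deleted without
changing the value of the word, which contradicts minimality.

Thus the word contains at most $\frac{4n}L+4$ letters from $Y$. By Lemmata 1
and 7,
$$
\omega(A,V)\le(1+4\varepsilon)
\left(|Y|/\varepsilon\right)^{4/N^2}
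\left(|Z|/\varepsilon\right)^{1/(\delta N)}.
\eqno(**)
$$
Here $|Y|=O(N^3r^N)$ and $|Z|=O(N^4)$, while $r$ and $\delta$ do not depend
on $N$. So the right-hand side of $(**)$ tends to $1+4\varepsilon$ as
$N\to\infty$. Since $\varepsilon$ can be taken arbitrarily small, the lemma
is proved.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
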